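\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Proposition}[Definition]{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dimv}{\underline{dim}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}

\title{Tree modules for almost all roots of a quiver}
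\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ringel conjectured that every positive root of a quiver is the dimension vector of an indecomposable tree module, and of more than one if the root is imaginary. For every wild quiver without loops we prove this over $\bC$ for a set of roots of density one. More precisely, the conjecture holds for all but finitely many lattice points of any closed cone in the interior of the imaginary cone, and there the number of tree modules grows faster than any polynomial. No Schur condition is imposed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Kac's theorem \cite{Kac} says that the dimension vectors of the indecomposable representations of a quiver are its positive roots. It does not say whether a root can be realised by a representation with a combinatorial basis. One notion of such a basis comes from Szczesny's representations over $\bF_1$ \cite{Sz}. Jun and Sistko \cite{JS} describe these by coefficient quivers, and Kleinau \cite{Kl} determines which of them stay indecomposable after every scalar extension. They are too special to realise all roots: if the quiver is a tree, then there are only finitely many indecomposable $\bF_1$-representations.

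Tree modules are more flexible. Here the coefficient quiver must be a tree, but an arrow may send a basis vector to a sum of basis vectors. Ringel \cite[Problem 9]{Ri02} conjectured that every positive root is the dimension vector of an indecomposable tree module, and that an imaginary root admits more than one. He proved that exceptional modules are tree modules \cite{Ri98}. Weist treated the generalised Kronecker quivers \cite{We10}, and then imaginary Schur roots and isotropic roots \cite{We12}. Further roots can be reached by universal extension functors and their generalisations \cite{Wi1,We15}, although universal extensions do not always suffice \cite{Wi2}. Weist expected such constructions to cover a large majority of the roots, but left this open \cite{We15}. The difficulty lies with the roots that are not Schur roots. For these the general representation is decomposable, and they can make up a positive proportion of all roots, see Example \ref{ex:star}.

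The goal of this paper is to prove Ringel's conjecture asymptotically for all wild quivers. We work over $\bC$. Let $Q$ be a connected wild quiver without loops. The \emph{imaginary cone} $Z\subset\bR^{Q_0}$ is the closed convex cone generated by the positive imaginary roots. We write $|\alpha|$ for the sum of the coordinates of $\alpha$.

\begin{Theorem}\label{thm:main}
Let $\mathcal C$ be a closed cone such that $\mathcal C\setminus\{0\}$ lies in the interior of $Z$, and let $d\in\bN$. For all but finitely many $\alpha\in\mathcal C\cap\bZ^{Q_0}$ there are at least $|\alpha|^d$ pairwise non-isomorphic indecomposable tree modules with dimension vector $\alpha$.
\end{Theorem}

This has the following consequences for the conjecture.

\begin{Theorem}\label{thm:density}
Let $Q$ be a connected wild quiver without loops.
\begin{enumerate}[label=(\roman*)]
\item Among the positive roots $\alpha$ with $|\alpha|\leq h$, the proportion that satisfy Ringel's conjecture tends to $1$ as $h\to\infty$.
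\item Let $\alpha$ be a positive imaginary root whose Weyl group conjugates all have full support. Then $n\alpha$ satisfies Ringel's conjecture for all sufficiently large $n$.
\end{enumerate}
\end{Theorem}

We do not prove the full conjecture. Theorem \ref{thm:main} leaves out finitely many roots in each cone, and it says nothing about imaginary roots on the boundary of $Z$ or about sequences of roots whose rays approach the boundary.

The idea of the proof is to write $\alpha$ as a sum of a bounded number of large real roots and a bounded error. There are usually many homomorphisms in both directions between the corresponding modules, so the known gluing constructions do not apply to them directly. We show that the real roots can be chosen in families on which a certain invariant, the \emph{level}, stays bounded. It is defined using the Auslander--Reiten translation. Modules of bounded level can be joined into one indecomposable tree module by a connecting piece of bounded size, and this piece can be adjusted to absorb the error exactly.

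Sections 2 and 3 collect the facts we need about roots, regular modules and coefficient quivers. Section 4 supplies tree bases for the modules attached to real roots, which are our building blocks. Section 5 introduces levels, and Section 6 carries out the gluing. The two theorems are proved in Section 7.

\section{Roots and regular modules}

We begin by fixing notation and stating the results that we quote. Quivers have no loops, representations are finite dimensional, and we also call them modules. The Euler form is
\[\langle\alpha,\beta\rangle=\sum_{i\in Q_0}\alpha_i\beta_i-\sum_{a\in Q_1}\alpha_{s(a)}\beta_{t(a)}.\]
It satisfies $\langle\dimv M,\dimv N\rangle=\dim\Hom(M,N)-\dim\Ext^1(M,N)$. We set $(\alpha,\beta)=\langle\alpha,\beta\rangle+\langle\beta,\alpha\rangle$. The Weyl group $W$ is generated by the reflections $s_i(\alpha)=\alpha-(\alpha,e_i)e_i$.

A positive root $\alpha$ is real if and only if $\langle\alpha,\alpha\rangle=1$. In this case there is a unique indecomposable module $M(\alpha)$ with this dimension vector \cite{Kac}. We call it a \emph{real root module}. The positive imaginary roots are the $W$-conjugates of the non-zero $\alpha\in\bN^{Q_0}$ with connected support and $(\alpha,e_i)\leq0$ for all $i$. If $Q$ is connected and wild then there is a positive vector $v$ with $(v,e_i)<0$ for all $i$ \cite[Theorem 4.3]{KacBook}. Hence $Z$ has non-empty interior.

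\begin{Theorem}[{\cite[Theorem 7.6]{Dy}}]\label{thm:dyer}
Let $Q$ be connected and wild. Then $Z$ is the only non-zero closed convex $W$-stable cone in $\bR_{\geq0}^{Q_0}$.
\end{Theorem}

For the rest of this section $Q$ has no oriented cycles. The regular modules are closed under extensions and images, and the Auslander--Reiten translation $\tau$ is an autoequivalence of the category they form. The functor $\tau^{-1}$ preserves epimorphisms, and
\begin{equation}\label{eq:AR}
\Ext^1(M,N)\cong\Hom(\tau^{-1}N,M)^*.
\end{equation}
All $\tau$-shifts of a regular real root module are again regular real root modules.

\begin{Theorem}\label{thm:wild}
Let $Q$ be connected and wild, and let $M$ and $N$ be non-zero regular modules.
\begin{enumerate}[label=(\roman*)]
\item $\Hom(\tau^sM,N)=0$ for all sufficiently large $s$.
\item $\Hom(\tau^{-s}M,N)\neq0$ for all sufficiently large $s$.
\item The number of indecomposable preprojective or preinjective modules of dimension at most $h$ is $O(\log h)$.
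\end{enumerate}
\end{Theorem}

Part (i) is due to Kerner \cite{Ke89} and part (ii) to Baer \cite{Ba}. Part (iii) holds because dimensions grow exponentially along the finitely many preprojective and preinjective $\tau$-orbits \cite{PT,Ri94}. All three are covered by the survey \cite{Ke96}.

Finally we use the convolution algebra $\mathcal H$ of constructible functions on isomorphism classes of modules. A product $f_1\cdots f_k$ can be non-zero at $M$ only if $M$ has a filtration whose factors lie in the supports of $f_1,\dots,f_k$. The functions supported on indecomposable modules form a Lie subalgebra \cite{Rie,Jo}.

\begin{Theorem}[Schofield, see {\cite[10.18--10.20]{Lu}}]\label{thm:schofield}
Let $\mathfrak n^+$ be the positive part of the Kac--Moody algebra of $Q$. Sending the Chevalley generators to the characteristic functions of the simple modules defines an injective Lie algebra homomorphism $\mathfrak n^+\to\mathcal H$.
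\end{Theorem}

\begin{Lemma}\label{lem:filtration}
Let $\sigma$ and $\beta$ be positive real roots with $(\sigma,\beta)=-2$. Then $M(\sigma+2\beta)$ has a filtration whose factors are $M(\sigma)$, $M(\beta)$ and $M(\beta)$ in some order.
\end{Lemma}

\begin{proof}
Let $E_\sigma$ and $E_\beta$ be root vectors. The Kac--Moody algebra is a sum of finite dimensional modules for the copy of $\mathfrak{sl}_2$ attached to $\beta$, and $E_\sigma$ has weight $-2$. Hence $[E_\beta,[E_\beta,E_\sigma]]\neq0$. Theorem \ref{thm:schofield} sends a root vector for a real root $\rho$ to a non-zero multiple of the characteristic function of $M(\rho)$. So some product of the characteristic functions of $M(\sigma)$, $M(\beta)$ and $M(\beta)$ is non-zero at $M(\sigma+2\beta)$.
\end{proof}

\section{Coefficient quivers}

This section recalls tree modules and two standard ways of producing them, following \cite{Ri98,We12}.

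\begin{Definition}
A \emph{basis} of a module $M$ is a union of bases of the spaces $M_i$. Its \emph{coefficient quiver} has the basis vectors as vertices, and one arrow for each non-zero entry in the matrices of $M$. A \emph{tree basis} is a basis whose coefficient quiver is a tree. A \emph{tree module} is a module that admits a tree basis.
\end{Definition}

Let $E$ and $N$ be modules with fixed bases. Then $\Ext^1(E,N)$ is a quotient of $\bigoplus_{a}\Hom(E_{s(a)},N_{t(a)})$. We call the class of a matrix unit \emph{elementary}. The elementary classes span $\Ext^1(E,N)$.

\begin{Lemma}\label{lem:glue}
Let $N,E_1,\dots,E_r$ be indecomposable modules with tree bases and set $E=\bigoplus_jE_j$. Let $\xi\in\Ext^1(E,N)$ have elementary components $\xi_j\in\Ext^1(E_j,N)$. Assume that $\Hom(N,E)=0$ and that $\xi$ does not vanish on any non-zero direct summand of $E$. Then the middle term $M$ of $\xi$ is an indecomposable tree module.
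\end{Lemma}

\begin{proof}
The coefficient quiver of $M$ consists of the $r+1$ given trees and one arrow from the tree of each $E_j$ to the tree of $N$. So it is a tree.

Suppose that $M=M'\oplus M''$. Every endomorphism of $M$ preserves $N$, because $\Hom(N,E)=0$. As $N$ is indecomposable we may assume that $N\subset M'$. Then $M''$ maps isomorphically onto a direct summand of $E$ on which $\xi$ vanishes. Hence $M''=0$.
\end{proof}

Let $Q$ be connected and let $\widetilde Q\to Q$ be its universal cover. The quiver $\widetilde Q$ is a tree, and the fundamental group acts freely on it. Taking direct sums over the fibres turns a finite dimensional representation $M$ of $\widetilde Q$ into a representation $\pi_*M$ of $Q$ with the same coefficient quiver. We write $\pi$ for the induced map on dimension vectors.

\begin{Proposition}[{\cite[Lemma 3.5]{Ga}}]\label{prop:cover}
Let $M$ and $M'$ be indecomposable representations of $\widetilde Q$. Then $\pi_*M$ is indecomposable. If $\pi_*M\cong\pi_*M'$ then $M'$ is isomorphic to a translate of $M$ under the fundamental group.
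\end{Proposition}

The reflections at the vertices above $i\in Q_0$ commute, and only finitely many of them move a given dimension vector. Their product $\widetilde s_i$ satisfies $\pi\widetilde s_i=s_i\pi$.

\section{Real root modules}

Our building blocks will be real root modules that need not be exceptional, so \cite{Ri98} does not provide tree bases for them. In this section we prove what is needed.

\begin{Proposition}\label{prop:real}
Every real root module of a quiver without oriented cycles is a tree module.
\end{Proposition}

Let $M=M(\alpha)$ have vector spaces $V_i$ and maps $x=(x_a)$. We regard all maps as endomorphisms of $V=\bigoplus_iV_i$ and set
\[\fg=\bigoplus_i\End(V_i),\qquad R=\bigoplus_a\Hom(V_{s(a)},V_{t(a)}),\qquad R^*=\bigoplus_a\Hom(V_{t(a)},V_{s(a)}).\]
The space $R$ is a $\fg$-bimodule. It is dual to $R^*$ under $\{y,\xi\}=\sum_a\tr(y_a\xi_a)$. The map $\fg\to R$, $\chi\mapsto[\chi,x]$, has kernel $\End(M)$ and cokernel $\Ext^1(M,M)$. Its transpose is
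\[\mu\colon R^*\to\fg,\qquad \mu(y)=\sum_a(x_ay_a-y_ax_a).\]
Thus $\Omega=\ker\mu$ is the annihilator of $[\fg,x]$, and $\dim\Omega=\dim\End(M)-1$.

We define a descending chain of submodules. Let $F_0=V$, and let $F_{k+1}$ be the submodule generated by all $\omega_a(F_k)$ with $\omega\in\Omega$ and $a\in Q_1$.

\begin{Lemma}\label{lem:nilpotent}
We have $F_k=0$ for large $k$.
\end{Lemma}

\begin{proof}
We first extend $M$ to the double quiver as in \cite[Theorem 3.3]{CB}. The vector $\alpha$ is indivisible. So there is $\lambda\in\bC^{Q_0}$ with $\lambda\cdot\alpha=0$ and $\lambda\cdot\beta\neq0$ for all dimension vectors $0<\beta<\alpha$. View $\lambda$ as a central element of $\fg$. Every endomorphism $\phi$ of $M$ is a scalar plus a nilpotent map, so $\tr(\lambda\phi)=0$. Hence $\mu(y)=\lambda$ for some $y\in R^*$. Taking traces shows that a graded subspace stable under $x$ and $y$ has a dimension vector orthogonal to $\lambda$. Therefore $(x,y)$ is a simple representation of the double quiver.

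Let $n\geq1$. The group $\Aut(M^n)$ acts by conjugation on the affine space
\[\mathbb A=y\otimes1+\Omega\otimes\Mat_n.\]
The stabiliser of $y\otimes1$ is $\mathrm{GL}_n$. So the orbit of this point has dimension $n^2\dim\End(M)-n^2=\dim\mathbb A$, and it is dense.

Consider a word
\[u=p_1\,\omega^{1}_{a_1}\,p_2\,\omega^{2}_{a_2}\cdots p_n\,\omega^{n}_{a_n},\]
where $\omega^j\in\Omega$ and each $p_j$ is a possibly empty product of maps $x_a$. For $z\in R^*\otimes\Mat_n$ set $U(z)=(p_1\otimes1)z_{a_1}\cdots(p_n\otimes1)z_{a_n}$. For every $k\geq1$ the polynomial $\tr(U(z)^k)$ is invariant under $\Aut(M^n)$. Hence it is constant on $\mathbb A$. Its part of top degree shows that $\tr(U(z)^k)=0$ for all $z\in\Omega\otimes\Mat_n$, so $U(z)$ is nilpotent for these $z$.

Take $z=\sum_j\omega^j\otimes E_{j,j+1}$, with matrix units indexed modulo $n$. Then $U(z)$ is block diagonal and its first block is $u$. Thus $\tr u=0$.

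Let $I$ be the span of all words in the $x_a$ and the $\omega_a$ that contain at least one $\omega_a$. It is closed under multiplication. By cyclic invariance of the trace all its elements have trace zero, so $I$ is a nilpotent algebra. Finally $F_k\subset I^kV$.
\end{proof}

Let $\fp\subset\fg$ and $L\subset R$ be the subspaces of elements that preserve every $F_k$. Then $\fp$ is an algebra, $L$ is a $\fp$-bimodule and $x\in L$.

\begin{Lemma}\label{lem:open}
We have $[\fp,x]=L$.
\end{Lemma}

\begin{proof}
Let $L_k$ consist of the $\xi\in R$ with $\xi_a(V)\subset F_k$ and $\xi_a(F_{k+1})=0$ for all $a$. Then $L=\sum_kL_k$. For $\xi\in L_k$ and $\omega\in\Omega$ the map $\omega_a\xi_a$ has square zero, so $\{\omega,\xi\}=0$. Hence $L_k\subset[\fg,x]$. It remains to prove the following statement for all $j$ and $l$:
\[\mathrm S(j,l)\colon\quad\text{every }\chi\in\fg\text{ with }[\chi,x]\in L_l\text{ preserves }F_j.\]
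The statement $\mathrm S(0,l)$ is trivial. By induction on $j+l$ it suffices to show that $\mathrm S(l,k)$ implies $\mathrm S(k+1,l)$.

Let $\xi'=[\chi',x]\in L_l$. Let $\xi\in L_k$ be arbitrary and write $\xi=[\chi,x]$. Then
\[[\chi\chi',x]=\chi\xi'+\xi\chi'.\]
By $\mathrm S(l,k)$ we have $\chi\xi'\in L_l\subset[\fg,x]$. So $\xi\chi'\in[\fg,x]$, which means that $\sum_a\tr(\chi'\omega_a\xi_a)=0$ for all $\omega\in\Omega$. Letting $\xi$ run through the elements of rank one in $L_k$ gives $\chi'\omega_a(F_k)\subset F_{k+1}$.

Hence the subspace $\{v\in F_{k+1}\mid\chi'v\in F_{k+1}\}$ contains the generators of $F_{k+1}$. It is a submodule, since $\chi'x_av=x_a\chi'v+\xi'_av$ and $\xi'\in L$. So it equals $F_{k+1}$.
\end{proof}

It remains to find a tree basis. We use a form of Belitski\u\i's reduction algorithm, see \cite{Se}. The link between that algorithm and trees appears in \cite{XZ}. The point here is that each step can be carried out with a single matrix unit. A basis of a filtered space is called \emph{adapted} if it contains a basis of each step of the filtration.

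\begin{proof}[Proof of Proposition \ref{prop:real}]
Let $G$ be the unit group of $\fp$. The points $z\in L$ with $[\fp,z]=L$ form a single open $G$-orbit $\mathcal O$, and $x\in\mathcal O$ by Lemma \ref{lem:open}.

A \emph{stage} is a pair $(y,U)$ of a point $y\in L$ and a subspace $U\subset L$ with the following properties, where $\Lambda=\{\chi\in\fp\mid[\chi,y]\in U\}$.
\begin{enumerate}[label=(\alph*)]
\item $\Lambda$ is a subalgebra of $\fp$, and $U$ is a $\Lambda$-subbimodule of $L$.
\item $U+[\fp,y]=L$.
\item There is a decomposition $V=\bigoplus_jA_j\otimes\bC^{n_j}$ of filtered graded spaces with $y=\bigoplus_jy_j\otimes1$. Each module $(A_j,y_j)$ has an adapted tree basis, and $\Lambda=S\oplus\rad\Lambda$ for $S=\prod_j1\otimes\Mat_{n_j}$.
\end{enumerate}
The pair $(0,L)$ is a stage with one dimensional spaces $A_j$. If $(y,0)$ is a stage then $y\in\mathcal O$ by (b). In that case the indecomposable module $M$ is a direct sum of tree modules, and we are done. So it suffices to show that a stage $(y,U)$ with $U\neq0$ gives rise to a stage with a smaller subspace.

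We first note that for $z\in y+U$ we have
\begin{equation}\label{eq:stage}
U+[\fp,z]=L\quad\Longrightarrow\quad\{\chi\in\fp\mid[\chi,z]\in U\}=\Lambda.
\end{equation}
Indeed, the set on the right contains $\Lambda$ by (a), and both have codimension $\dim L/U$ in $\fp$. By (b) the set $G\cdot(y+U)$ is dense in $L$. So we can choose $z\in(y+U)\cap\mathcal O$, and \eqref{eq:stage} gives $[\Lambda,z]=U$.

Let $U'$ be a maximal proper $\Lambda$-subbimodule of $U$. The quotient $\overline U=U/U'$ is annihilated by $\rad\Lambda$ on both sides. As an $S$-bimodule it is $\Hom(\bC^{n_j},\bC^{n_l})$ for some $j$ and $l$. The derivation $\partial\colon\Lambda\to\overline U$ induced by $\chi\mapsto[\chi,y]$ vanishes on $S$, so it is a map of $S$-bimodules.

Suppose that $\partial\neq0$. Then $\partial$ is surjective, so $U\subset U'+[\Lambda,y]$. Its kernel is a subalgebra of $\Lambda$ containing $S$. Hence $(y,U')$ is a stage with the same decomposition.

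Now suppose that $\partial=0$. Then $[\Lambda,z]=U$ gives $[S,\overline z]=\overline U$, where $\overline z$ is the class of $z-y$. The commutators with a fixed square matrix have trace zero, so $j\neq l$. Each of the $S$-bimodules $L$, $U$, $U'$ and $C=[\fp,y]$ splits into blocks. We write $L_{lj}$, $U_{lj}$, $U'_{lj}$ and $C_{lj}$ for the corresponding spaces of maps from $A_j$ to $A_l$. Since $U\cap C=[\Lambda,y]\subset U'$, property (b) gives
\[L_{lj}=U_{lj}+C_{lj}\neq U'_{lj}+C_{lj}.\]
The bases of $A_j$ and $A_l$ are adapted, so $L_{lj}$ is spanned by matrix units. Choose a matrix unit $e\in L_{lj}$ outside $U'_{lj}+C_{lj}$. Write $e=u+c$ with $u\in U_{lj}\setminus U'_{lj}$ and $c\in C_{lj}$. Let $A=A_l\oplus A_j$ be the extension defined by $u$. As $c$ is the coboundary of a filtered map, $A$ is isomorphic as a filtered module to the extension defined by $e$. Thus $A$ has an adapted tree basis.

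Let $J$ be the $n_l\times n_j$ matrix that consists of an identity block of size $r=\min(n_j,n_l)$ and zeros. Set $y'=y+u\otimes J$. We claim that $(y',U')$ is a stage. Its decomposition is obtained by replacing $r$ copies of $A_j$ and $r$ copies of $A_l$ by $r$ copies of $A$.

The points $y+\varepsilon u\otimes J$ with $\varepsilon\neq0$ are conjugate to $y'$ under units of $S$. Condition (b) is open in $y$, so $U+[\fp,y']=L$. By \eqref{eq:stage} the space $\Lambda'=\{\chi\in\fp\mid[\chi,y']\in U'\}$ lies in $\Lambda$. For $\chi\in\Lambda$ with component $(\sigma_k)_k$ in $S$, the class of $[\chi,y']$ in $\overline U$ is $\sigma_lJ-J\sigma_j$. Hence
\[\Lambda'=\{\sigma\in S\mid\sigma_lJ=J\sigma_j\}\oplus\rad\Lambda.\]
This is an algebra. It is the direct sum of a nilpotent ideal and the product of matrix algebras belonging to the new decomposition. This proves (a) and (c). Finally $J$ has maximal rank, so $\sigma\mapsto\sigma_lJ-J\sigma_j$ maps $S$ onto $\overline U$. Thus $U\subset U'+[\fp,y']$, which proves (b).
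\end{proof}

\section{Levels}

In this section and the next, $T$ is a finite wild quiver whose underlying graph is a tree, and $W$ is its Weyl group. We fix a Euclidean subquiver $\Delta\subset T$ with minimal imaginary root $\delta$. Our aim is to measure the position of a regular module against one fixed $\tau$-orbit. First we need a supply of regular modules.

\begin{Lemma}\label{lem:supply}
Let $w\in W$ and let $b$ be a real root of $\Delta$. The set of $k\in\bN$ for which $w(k\delta+b)$ is the dimension vector of a regular real root module has density one.
\end{Lemma}

\begin{proof}
The vectors $w(k\delta+b)$ are distinct real roots. Since $w\delta$ is positive, they are positive for large $k$ and their size grows linearly. Now apply Theorem \ref{thm:wild}(iii).
\end{proof}

Let $b$ be the dimension vector of an indecomposable injective $\Delta$-module, and let $Y_k=M(k\delta+b)$. An indecomposable $\Delta$-module $I$ is preinjective for $\Delta$ if and only if $\langle\delta,\dimv I\rangle>0$. So every $Y_k$ is preinjective for $\Delta$, and in particular exceptional. By Lemma \ref{lem:supply} infinitely many $Y_k$ are regular for $T$.

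We fix a regular exceptional $T$-module $X$ of minimal dimension. The next lemma is a special case of a known property of quasi-simple bricks, see \cite{Ke96}. We give a direct proof.

\begin{Lemma}\label{lem:X}
We have $\Hom(\tau^sX,X)=0$ for all $s\geq1$.
\end{Lemma}

\begin{proof}
We use induction on $s$. Suppose that $f\colon\tau^sX\to X$ is non-zero, and let $Y$ be its image. Then $Y$ is regular. As the path algebra is hereditary there are surjections
\[\Ext^1(X,\tau^sX)\to\Ext^1(X,Y)\to\Ext^1(Y,Y).\]
If $s\geq2$ then the first space vanishes by \eqref{eq:AR} and induction. If $s=1$ then it is spanned by the almost split sequence. So the first map is zero unless $Y\cong\tau X$. In all cases $\Ext^1(Y,Y)=0$.

The minimality of $X$ now forces $Y=X$, so $f$ is surjective. Applying powers of $\tau^{-s}$ and composing gives surjections $X\to\tau^{-ks}X$ for all $k\geq1$. This contradicts Theorem \ref{thm:wild}(i).
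\end{proof}

\begin{Definition}
The \emph{level} of a non-zero regular module $P$ is
\[\ell(P)=\max\{s\in\bZ\mid\Hom(\tau^sX,P)\neq0\}.\]
\end{Definition}

The maximum exists by Theorem \ref{thm:wild}, and Lemma \ref{lem:X} says that $\ell(\tau^sX)=s$. If $P$ has a filtration with non-zero regular factors $P_1,\dots,P_k$ then
\begin{equation}\label{eq:level}
\min_j\ell(P_j)\leq\ell(P)\leq\max_j\ell(P_j).
\end{equation}
The first inequality holds because one of the factors is a submodule. We use this to obtain arbitrarily large real root modules of bounded level.

\begin{Definition}
A non-zero vector $\gamma\in\bN^{T_0}$ is a \emph{period} if there are a vector $\beta$ and a finite set of regular modules with the following property. For each $n\in\bN$ the vector $\beta+n\gamma$ is a positive real root, and $M(\beta+n\gamma)$ has a filtration with factors in this set.
\end{Definition}

\begin{Lemma}\label{lem:period}
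For every $w\in W$ some positive multiple of $w\delta$ is a period.
\end{Lemma}

\begin{proof}
Let $b$ be a real root of $\Delta$. By Lemma \ref{lem:supply} there is $k\geq1$ such that $\beta=w(k\delta+b)$ and $\beta'=w(k\delta-b)$ both belong to regular real root modules. We have $(\beta,\beta')=-2$, and $\gamma=2(\beta+\beta')=4kw\delta$ is orthogonal to $\beta$ and $\beta'$. It follows that
\[(\beta+n\gamma,\beta')=-2\qquad\text{and}\qquad(\beta+n\gamma+2\beta',\beta)=-2.\]
So $\beta+(n+1)\gamma$ arises from $\beta+n\gamma$ by two reflections. By Lemma \ref{lem:filtration} and induction, each $M(\beta+n\gamma)$ has a filtration with factors $M(\beta)$ and $M(\beta')$.
\end{proof}

The last ingredient is a module to which many copies of $X$ can be attached independently.

\begin{Lemma}\label{lem:anchor}
For every $r\in\bN$ there is a regular real root module $N_0$ such that $\Hom(\tau^sN_0,X)=0$ for all $s\geq0$ and $\dim\Ext^1(X,N_0)\geq r$.
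\end{Lemma}

\begin{proof}
Let $X_s$ be the largest submodule of $\tau^{-s}X$ that is supported on $\Delta$. Then $\Hom(Y,\tau^{-s}X)=\Hom(Y,X_s)$ for every $\Delta$-module $Y$. Let $\Sigma$ be the set of $s\in\bZ$ for which $X_s$ has a non-zero direct summand that is preinjective for $\Delta$. As $Y_k$ is preinjective for $\Delta$ we have
\begin{equation}\label{eq:sigma}
\Hom(Y_k,\tau^{-s}X)=0\qquad\text{for all }k\text{ and all }s\notin\Sigma.
\end{equation}
Some $Y_k$ is regular for $T$, so $\Sigma$ is non-empty by Theorem \ref{thm:wild}(ii).

Let $Y$ be an indecomposable module with dimension vector $\delta$. It has self-extensions, so it is regular for $T$. It maps non-trivially to every indecomposable preinjective $\Delta$-module $I$, because $\langle\delta,\dimv I\rangle>0$. Thus $\Hom(\tau^sY,X)\neq0$ for all $s\in\Sigma$. By Theorem \ref{thm:wild}(i) the set $\Sigma$ has a maximum $t$.

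Let $I$ be an indecomposable summand of $X_t$ that is preinjective for $\Delta$. Then
\[\dim\Hom(Y_k,\tau^{-t}X)\geq\langle\dimv Y_k,\dimv I\rangle=k\langle\delta,\dimv I\rangle+\langle\dimv Y_0,\dimv I\rangle.\]
Choose $k$ such that the right hand side is at least $r$ and $Y_k$ is regular for $T$. Set $N_0=\tau^{t+1}Y_k$. The first claim follows from \eqref{eq:sigma}. The second holds because $\Ext^1(X,N_0)$ is dual to $\Hom(Y_k,\tau^{-t}X)$.
\end{proof}

\section{Gluing modules of bounded level}

We now join several regular real root modules into one indecomposable tree module. First each of them is raised to a common level, and then all of them are attached to a single submodule. By Proposition \ref{prop:real} every real root module that occurs has a tree basis.

\begin{Lemma}\label{lem:raise}
Let $P$ be a regular real root module and let $h\geq\ell(P)$. There is an indecomposable tree module $P^{(h)}$ with a filtration whose factors, starting with the submodule, are
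\[\tau^hX,\ \tau^{h-1}X,\ \dots,\ \tau^{\ell(P)+1}X,\ P.\]
\end{Lemma}

\begin{proof}
For $h=\ell(P)$ take $P^{(h)}=P$. Suppose that $P^{(h)}$ has been constructed. It has level $h$, by \eqref{eq:level} and the description of its first factor. Therefore
\[\Hom(\tau^{h+1}X,P^{(h)})=0\quad\text{and}\quad\Ext^1(P^{(h)},\tau^{h+1}X)\cong\Hom(\tau^hX,P^{(h)})^*\neq0.\]
Choose a non-zero elementary class and apply Lemma \ref{lem:glue} with $r=1$.
\end{proof}

To keep track of dimension vectors we define $c_s\in\bZ^{T_0}$ for $s\in\bZ$ by $c_0=\dimv X$ and $c_s-c_{s-1}=\dimv\tau^sX$. For a regular real root module $P$ we set
\[\nu(P)=\dimv P-c_{\ell(P)}.\]
Then $\nu(X)=0$ and
\begin{equation}\label{eq:nu}
\dimv P^{(h)}=\nu(P)+c_h.
\end{equation}

\begin{Lemma}\label{lem:lattice}
The vectors $\nu(P)$ generate the group $\bZ^{T_0}$.
\end{Lemma}

\begin{proof}
The subgroup they generate contains $\nu(\tau^{s+1}X)=-c_s$ for all $s$. Hence it contains the dimension vector of every regular real root module. Let $w\in W$ and let $b$ be a simple root of $\Delta$. By Lemma \ref{lem:supply} the subgroup contains $w(k\delta+b)$ for two consecutive values of $k$. So it contains $w\delta$ and $wb$. Since $T$ is connected and has no multiple edges, every simple root of $T$ is of the form $wb$.
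\end{proof}

The following proposition is the core of the proof. It is essential that the vector $c$ does not depend on $b$ or $\mathbf n$.

\begin{Proposition}\label{prop:core}
Let $\gamma_1,\dots,\gamma_m$ be periods, not necessarily distinct, and let $B\subset\bZ^{T_0}$ be finite. There are $c\in\bZ^{T_0}$, $\kappa\in\bN$ and indecomposable tree modules $V_{b,\mathbf n}$ for $b\in B$ and $\mathbf n\in\bN^m$ such that
\[\dimv V_{b,\mathbf n}=c+b+\sum_{j=1}^mn_j\gamma_j.\]
For fixed $b$, each isomorphism class occurs for at most $\kappa$ values of $\mathbf n$.
\end{Proposition}

\begin{proof}
Let $H_j(n)=M(\beta_j+n\gamma_j)$ be the modules in the definition of the period $\gamma_j$. Their levels are bounded by \eqref{eq:level}. So the vectors
\[v(b,\mathbf n)=b+\sum_j\bigl(n_j\gamma_j-\nu(H_j(n_j))\bigr)\]
take only finitely many values.

By Lemma \ref{lem:lattice} there are regular real root modules $G_1,\dots,G_k$ and $a\in\bN$ such that each of these values is an integer combination of the $\nu(G_i)$ with coefficients in $[-a,a]$. Set $c'=a\sum_i\nu(G_i)$. Then $v(b,\mathbf n)+c'$ is a sum of at most $2ak$ terms of the form $\nu(G_i)$. Adding terms $\nu(X)=0$ we may assume that there are exactly $2ak$ terms.

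Let $r=m+2ak$. For each pair $(b,\mathbf n)$ we have found regular real root modules $P_1,\dots,P_r$, with $P_j=H_j(n_j)$ for $j\leq m$, such that
\begin{equation}\label{eq:sum}
\sum_{j=1}^r\nu(P_j)=c'+b+\sum_{j=1}^mn_j\gamma_j.
\end{equation}
There is a finite set $\mathcal F$ of non-zero regular modules, independent of $(b,\mathbf n)$, such that every $P_j$ has a filtration with factors in $\mathcal F$.

Choose $N_0$ as in Lemma \ref{lem:anchor} for this value of $r$. By Theorem \ref{thm:wild}(i) there is $h$ such that
\[h>\ell(F)\quad\text{and}\quad\Hom(\tau^hN_0,F)=0\qquad\text{for all }F\in\mathcal F.\]
Neither $N_0$ nor $h$ depends on $(b,\mathbf n)$. Set $N=\tau^hN_0$, $E_j=P_j^{(h)}$ and $E=\bigoplus_jE_j$. Let $\iota_j\colon\tau^hX\to E_j$ be the inclusion of the first factor. The filtration in Lemma \ref{lem:raise} shows the following.
\begin{enumerate}[label=(\arabic*)]
\item $\Hom(N,E)=0$. Indeed, $\Hom(N,P_j)=0$ by the choice of $h$, and for $s\leq h$ we have $\Hom(N,\tau^sX)\cong\Hom(\tau^{h-s}N_0,X)=0$.
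\item $\Hom(\tau^hX,E_j)=\bC\iota_j$. This follows from Lemma \ref{lem:X}, from $h>\ell(P_j)$ and from $\End(X)=\bC$.
\end{enumerate}

The restriction map $\iota_j^*\colon\Ext^1(E_j,N)\to\Ext^1(\tau^hX,N)$ is surjective. Its target is isomorphic to $\Ext^1(X,N_0)$, so it has dimension at least $r$. We can therefore choose elementary classes $\xi_j\in\Ext^1(E_j,N)$, one after the other, such that $\iota_1^*\xi_1,\dots,\iota_r^*\xi_r$ are linearly independent. Let $V_{b,\mathbf n}$ be the middle term of $\xi=(\xi_j)_j\in\Ext^1(E,N)$.

Let $E'$ be a non-zero direct summand of $E$. By the Krull--Schmidt theorem it has a summand isomorphic to some $E_j$. So there is a non-zero map $f\colon\tau^hX\to E$ with image in $E'$. By (2) we have $f=(\lambda_j\iota_j)_j$ for scalars $\lambda_j$ that are not all zero. Thus $f^*\xi=\sum_j\lambda_j\iota_j^*\xi_j\neq0$, and $\xi$ does not vanish on $E'$. By (1) and Lemma \ref{lem:glue} the module $V_{b,\mathbf n}$ is an indecomposable tree module. By \eqref{eq:nu} and \eqref{eq:sum} it has the required dimension vector, with
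\[c=c'+rc_h+\dimv N.\]

Finally, (1) shows that $N$ is the sum of the images of all maps $N\to V_{b,\mathbf n}$. So the isomorphism class of $V_{b,\mathbf n}$ determines $E$, and hence the dimension vectors of its $r$ indecomposable summands. For $j\leq m$ one of these is
\[\beta_j+n_j\gamma_j-c_{\ell(H_j(n_j))}+c_h.\]
As the levels are bounded, this leaves a bounded number of possibilities for each $n_j$.
\end{proof}

\section{Roots in the imaginary cone}

We return to an arbitrary connected wild quiver $Q$ without loops. It remains to see that the periods of subtrees of $\widetilde Q$ account for the whole imaginary cone.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The tree $\widetilde Q$ properly contains a Euclidean subquiver $\Delta$. This is standard if $Q$ is a tree. Otherwise $Q$ is neither a path nor a cycle, so it has a vertex of valence at least three. Since the fundamental group is infinite, $\widetilde Q$ then has infinitely many such vertices, and it contains a subquiver of type $\widetilde D$.

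Let $\delta$ be the minimal imaginary root of $\Delta$. Let $O$ be its orbit under the group generated by the reflections at the vertices of $\widetilde Q$. The elements of $O$ are non-negative vectors, and $\pi(O)$ is stable under the Weyl group of $Q$. By Theorem \ref{thm:dyer} the convex cone generated by $\pi(O)$ has closure $Z$. Hence it contains the interior of $Z$. The set
\[\mathcal C_1=\{v\in\mathcal C\mid|v|=1\}\]
is compact. So there are $\eta_1,\dots,\eta_m\in O$ such that $\mathcal C_1$ lies in the interior of the cone $K$ generated by the $\pi(\eta_j)$.

Choose a finite connected subquiver $T\subset\widetilde Q$ that properly contains $\Delta$, meets every fibre over $Q_0$, and is large enough that all $\eta_j$ are conjugate to $\delta$ under its Weyl group. Then $T$ is wild. By Lemma \ref{lem:period} there are periods $\gamma_j$ of $T$ that are positive multiples of the $\eta_j$. Only finitely many lattice points have the form $\sum_jt_j\pi(\gamma_j)$ with $0\leq t_j<1$. Let $B\subset\bZ^{T_0}$ consist of one preimage of each of them. We apply Proposition \ref{prop:core} to $B$ and to the list of periods
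\[\underbrace{\gamma_1,\dots,\gamma_1}_{d+2},\gamma_2,\dots,\gamma_m,\]
and obtain $c$ and $\kappa$.

The set $\mathcal C_1$ has positive distance from the complement of $K$. So there is $\varepsilon>0$ such that
\[\alpha-\pi(c)-\varepsilon|\alpha|\,\pi(\gamma_1)\in K\]
for all but finitely many $\alpha\in\mathcal C\cap\bZ^{Q_0}$. For such $\alpha$ we write $\alpha-\pi(c)$ as a non-negative combination of the $\pi(\gamma_j)$ and round the coefficients down. This gives
\[\alpha=\pi\Bigl(c+b+\sum_{j=1}^mn_j\gamma_j\Bigr)\qquad\text{with }b\in B,\ n_j\in\bN\text{ and }n_1>\varepsilon|\alpha|-1.\]
There are $\binom{n_1+d+1}{d+1}$ ways to distribute $n_1$ over the $d+2$ copies of $\gamma_1$. Each of them yields an indecomposable tree module for $T$. By Proposition \ref{prop:cover} its image under $\pi_*$ is an indecomposable tree module for $Q$ with dimension vector $\alpha$.

Only a finite number $\kappa'$ of elements of the fundamental group move some vertex of $T$ into $T$. By Propositions \ref{prop:core} and \ref{prop:cover} we obtain at least
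\[\frac1{\kappa\kappa'}\binom{n_1+d+1}{d+1}\]
isomorphism classes. This exceeds $|\alpha|^d$ once $|\alpha|$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
(i) Let $n=|Q_0|$, and let $v_0>0$ be the volume of the convex set $\{v\in Z\mid|v|\leq1\}$. The real roots lie on the quadric $\langle\alpha,\alpha\rangle=1$, and the positive imaginary roots lie in $Z$. So there are at most $(v_0+o(1))h^n$ positive roots with $|\alpha|\leq h$.

Given $\varepsilon>0$, choose a polyhedral cone $\mathcal C$ as in Theorem \ref{thm:main} such that $\{v\in\mathcal C\mid|v|\leq1\}$ has volume at least $v_0-\varepsilon$. It contains at least $(v_0-\varepsilon-o(1))h^n$ lattice points with $|\alpha|\leq h$. All but finitely many of them admit at least two indecomposable tree modules. In particular they are roots, and they satisfy the conjecture.

(ii) By Theorem \ref{thm:main} it suffices to show that $\alpha$ lies in the interior of $Z$. As $Z$ is $W$-stable we may assume that $(\alpha,e_i)\leq0$ for all $i$. Let $J=\{i\mid(\alpha,e_i)=0\}$. We have $J\neq Q_0$, because $\alpha$ has full support and $Q$ is not Euclidean. The restriction of $\alpha$ to a connected component of $J$ is a positive vector. It pairs non-negatively with all simple roots of that component, and positively with at least one. So the component is Dynkin \cite[Theorem 4.3]{KacBook}, and the group $W_J$ generated by the $s_i$ with $i\in J$ is finite.

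The group $W_J$ fixes $\alpha$. Hence every vector $v$ near $\alpha$ is $W_J$-conjugate to a vector $v'$ near $\alpha$ with $(v',e_i)\leq0$ for all $i\in J$. By continuity $v'$ is positive and satisfies $(v',e_i)<0$ for $i\notin J$. If $v$ is rational then a multiple of $v'$ is an imaginary root, and so $v\in Z$. Since $Z$ is closed, it contains a neighbourhood of $\alpha$.
\end{proof}

The following example shows that these results do not follow from the case of Schur roots.

\begin{Example}\label{ex:star}
Let $Q$ be the star with centre $0$, three arrows ending at $0$ and three arrows starting at $0$. The vector $(5;2,2,2,2,2,2)$ pairs negatively with all simple roots. So its reflection $\alpha=(7;2,2,2,2,2,2)$ lies in the interior of $Z$.

Let $\beta$ be a dimension vector whose ray is close to that of $\alpha$. Then $\beta_0$ exceeds both the sum of the coordinates at the sources and the sum of the coordinates at the sinks. In a general representation of dimension $\beta$, the common kernel of the outgoing maps is therefore not contained in the sum of the images of the incoming maps. So the simple module at $0$ is a direct summand, and $\beta$ is not a Schur root. Thus a positive proportion of the roots of $Q$ lie in a cone that contains no Schur root. By Theorem \ref{thm:main} all but finitely many of the roots in this cone have indecomposable tree modules.
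\end{Example}

\end{document}
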